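\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\oM}{\overline{\mathcal{M}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\DR}{\mathrm{DR}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\DeclareMathOperator*{\Res}{Res}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[Reciprocity for twisted double ramification cycles]
{Integrals of $\psi$-classes on twisted double ramification cycles by reciprocity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the formula of Costantini, Sauvaget and Schmitt for the
top power of one $\psi$-class on a twisted double ramification cycle.

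The proof rests on a reciprocity law: the $k$-twisted cycle on $\oM_{g,n}$ is
recovered from untwisted cycles with $m$ additional markings of weight $k$ by
setting $m=-(2g-2+n)$. No spaces of differentials are needed.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Double ramification cycles extend the condition
$\omega_{\log}^{\otimes k}\simeq\mathcal{O}_C(\sum a_ix_i)$ from smooth to stable
curves. For $k=0$ they come from maps to the projective line. By degenerating
the target, Buryak, Shadrin, Spitz and Zvonkine computed their
$\psi$-integrals~\cite{BSSZ}. For $k\neq0$ there is no target to degenerate, and
Costantini, Sauvaget and Schmitt computed the top power of one $\psi$-class
through the geometry of strata of $k$-differentials~\cite{CSS}.

We show here that the untwisted cycles already determine the twisted ones, and
we use this to derive the formula of~\cite{CSS} from the results of~\cite{BSSZ}.

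\subsection{Double ramification cycles}
Throughout, $g\geq0$, $n\geq1$ and
\[
\chi=2g-2+n>0 .
\]
For $a\in\ZZ^n$ we write $|a|=\sum a_i$, and we call $k=|a|/\chi$ the \emph{twist}
of $a$. Let $\DR_g(a)\in A^g(\oM_{g,n},\QQ)$ be the double ramification cycle (see
Section~\ref{sec:DR}), and put
\[
\cA_g(a)=\int_{\oM_{g,n}}\DR_g(a)\,\psi_1^{2g-3+n},
\qquad
\cS(z)=\frac{\sinh(z/2)}{z/2}.
\]

\begin{theorem}[{\cite[Theorem 1.1]{CSS}}]\label{th:main}
For every $a\in\ZZ^n$, with twist $k$, we have
\begin{equation}\label{eq:main}
\cA_g(a)=[z^{2g}]\ \exp\left(\frac{a_1z\,\cS'(kz)}{\cS(kz)}\right)
\frac{\prod_{i>1}\cS(a_iz)}{\cS(z)\,\cS(kz)^{2g-1+n}} .
\end{equation}
\end{theorem}

\subsection{Reciprocity}
Suppose that $k$ is an integer. For $m\geq0$ we set
\[
a^{(m)}=\bigl(a_1-k(m+\chi),\,a_2,\ldots,a_n\bigr).
\]
Then $|a^{(m)}|=-km$, so appending $m$ entries equal to $k$ gives a vector of
twist zero. Let $\pi_m\colon\oM_{g,n+m}\to\oM_{g,n}$ forget the corresponding
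\emph{auxiliary} markings, and let $\Psi_m=\psi_{n+1}\cdots\psi_{n+m}$. We use a
variable $q$ and the notation
\[
y=\frac1{1-q}.
\]
The symbol $O(y^j)$ always denotes a \emph{polynomial} in $y$ divisible by $y^j$.

\begin{theorem}\label{th:rec}
If $a\in\ZZ^n$ has twist $k\in\ZZ$, then in $A^g(\oM_{g,n},\QQ)[\![q]\!]$ we have
\begin{equation}\label{eq:rec}
\sum_{m\geq0}\frac{q^m}{m!}\,
\pi_{m*}\bigl(\Psi_m\cdot\DR_g(a^{(m)},k,\ldots,k)\bigr)
=\DR_g(a)\,y^{\chi}+O(y^{\chi+1}).
\end{equation}
\end{theorem}

Since $[q^m]\,y^j=\binom{m+j-1}{j-1}$, the coefficient of $q^m$ in~\eqref{eq:rec}
is a polynomial in $m$, and its value at $m=-\chi$ is $(-1)^{\chi-1}\DR_g(a)$.

To deduce Theorem~\ref{th:main}, we integrate the left-hand side of~\eqref{eq:rec}
against $\psi_1^{\chi-1}$ by a single induction on $m$. The computation also
accounts for the exponential in~\eqref{eq:main}: it comes from the mean value of
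$\frac1k\log(1+kx)$ on an interval.

\subsection{Relation to earlier work}
The only other proof of Theorem~\ref{th:main} that we know is the original one. It
first establishes a splitting formula for $\psi$-classes on twisted cycles. This
requires the comparison of these cycles with strata of
$k$-differentials~\cite{HS,BHPSS}, divisor relations on spaces of multi-scale
differentials, a resummation of graph sums, and a separate polynomiality
argument. An induction on coefficients of symmetric functions then shows that the
resulting identities determine $\cA_g$. The twisted splitting formula has other
uses (see for instance~\cite{CMS}), but none of these steps is needed below.

Besides standard facts on $\psi$- and $\kappa$-classes, we use only two results
of~\cite{JPPZ} on Pixton's formula and two results of~\cite{BSSZ} for $k=0$. They
are stated in Section~\ref{sec:DR}.

Several ideas are borrowed. Extracting a recursion from a splitting formula by a
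dimension count is the method of~\cite{BSSZ}. Our recursion~\eqref{eq:N} is an
untwisted relative of the second identity in~\cite[Lemma 4.1]{CSS}, and, as
in~\cite{CSS}, we check its solution by recognizing a total derivative. Producing
$\kappa$-classes from forgotten markings is classical~\cite{AC,KMZ}; it is the
translation action on cohomological field theories~\cite{PPZ}. The evaluation at
negative $m$ is modelled on Ehrhart reciprocity. Other identities for Pixton's
formula appear in~\cite{Pix,BMP}, and the integrable hierarchies of the twisted and
untwisted cycles are compared in~\cite{BR,BRS}. We are not aware of an earlier
statement of Theorem~\ref{th:rec}.

\subsection{Organization of the paper}
Section~\ref{sec:DR} contains the definitions and the results that we quote.
Theorem~\ref{th:rec} is proved in Section~\ref{sec:rec}, and Theorem~\ref{th:main}
in Section~\ref{sec:identities}. For completeness, Appendix~\ref{app} gives a short
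proof of the known polynomiality of the coefficients in Pixton's formula.

\section{Double ramification cycles}\label{sec:DR}

\subsection{Weightings of graphs}
Let $G$ be a connected graph without legs, with vertex set $V$, and let
$\delta\in\ZZ^V$ have sum zero. We denote by $W_r(G,\delta)$ the set of maps $u$
from the half-edges to $\{0,\ldots,r-1\}$ such that
\[
u(h)+u(h')\equiv0,\qquad \delta_v+\sum_{h\text{ at }v}u(h)\equiv0\pmod r
\]
for all edges $(h,h')$ and all vertices $v$. We choose a half-edge $h_e$ in each
edge $e$ and write $u_e=u(h_e)$. If $Q$ is a polynomial in the variables $u_e$, then
\[
r^{-h^1(G)}\sum_{u\in W_r(G,\delta)}Q(u)
\]
is a polynomial in $r$ for large $r$, by~\cite[Proposition $3''$]{JPPZ}. We denote
its constant term by $\langle Q\rangle_{G,\delta}$.

\begin{lemma}[\cite{Pix,Spe}]\label{lem:poly}
The function $\delta\mapsto\langle Q\rangle_{G,\delta}$ is a polynomial of degree at
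most $\deg Q$.
\end{lemma}

A proof is given in Appendix~\ref{app}.

\subsection{Pixton's formula}
Let $\Gamma$ be a stable graph of genus $g$ with $n$ legs, and let
$\zeta_\Gamma\colon\oM_\Gamma=\prod_v\oM_{g(v),n(v)}\to\oM_{g,n}$ be its gluing map.
We put $\chi_v=2g(v)-2+n(v)$, so that $\sum_v\chi_v=\chi$. Disregarding the legs of
$\Gamma$, we define
\[
C_\Gamma(\delta)=\Biggl\langle\,\prod_{e=(h,h')}
\frac{1-\exp\bigl(u_e^2(\psi_h+\psi_{h'})/2\bigr)}{\psi_h+\psi_{h'}}
\Biggr\rangle_{\Gamma,\delta}\in A^*(\oM_\Gamma,\QQ).
\]
This class is a polynomial in $\delta$ by Lemma~\ref{lem:poly}. If $a$ has integral
twist $k$, then $\DR_g(a)$ is the codimension $g$ part of
\begin{equation}\label{eq:pixton}
\sum_\Gamma\frac1{|\Aut\,\Gamma|}\,\zeta_{\Gamma*}
\Bigl(C_\Gamma(\delta)\prod_{i=1}^ne^{a_i^2\psi_i/2}
\prod_ve^{-k^2\kappa_1(v)/2}\Bigr),
\qquad \delta_v=\sum_{i\text{ at }v}a_i-k\chi_v .
\end{equation}
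This is the class $2^{-g}\mathsf P_g^{g,k}(a)$ of~\cite[Section 1.1]{JPPZ}: we have
only replaced $u(h)u(h')=u_e(r-u_e)$ by $-u_e^2$, which does not change constant
terms in $r$. The formula with Bernoulli polynomials used in~\cite{CSS} is another
expression for the same class~\cite[Proposition 5]{JPPZ}.

By~\eqref{eq:pixton}, the class $\DR_g(a)$ is a polynomial in $a$. This polynomial
defines $\DR_g(a)$ when the twist is not an integer.

\subsection{The untwisted case}
For $|a|=0$, the class $\DR_g(a)$ equals the cycle defined by rubber maps to the
projective line~\cite[Theorem 1]{JPPZ}. The following results therefore apply to it.

\begin{theorem}[{\cite[Theorem 1 and Corollary 2.2]{BSSZ}}]
If $|a|=0$, then
\begin{equation}\label{eq:BSSZ}
\cA_g(a)=[z^{2g}]\,\frac{\prod_{i>1}\cS(a_iz)}{\cS(z)}.
\end{equation}
If moreover $a_2,\ldots,a_n>0$, then for $1<s\leq n$ we have
\begin{equation}\label{eq:split}
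(a_s\psi_s-a_1\psi_1)\,\DR_g(a)=\sum\frac{c_1\cdots c_p}{p!}\,
\DR_{g_1}(a_I,-c)\boxtimes\DR_{g_2}(a_J,c).
\end{equation}
The sum runs over $I\sqcup J=\{1,\ldots,n\}$ with $s\in I$ and $1\in J$, over
$p\geq1$ and $g_1+g_2+p-1=g$ with both factors stable, and over $c\in\ZZ_{>0}^p$
with $|c|=|a_I|$. The symbol $\boxtimes$ denotes gluing along the last $p$ markings.
\end{theorem}

\section{Reciprocity for twisted double ramification cycles}\label{sec:rec}

We prove Theorem~\ref{th:rec} one stable graph at a time, with the help of two
lemmas.

\begin{lemma}\label{lem:lead}
If $\sum_mc_mq^m=c\,y^\chi+O(y^{\chi+1})$ and $f$ is a polynomial, then
\[
\sum_mf(m)\,c_mq^m=f(-\chi)\,c\,y^\chi+O(y^{\chi+1}).
\]
\end{lemma}

\begin{proof}
Multiplying $c_m$ by $m$ amounts to applying $q\partial_q$, and
$q\partial_q\,y^j=-jy^j+jy^{j+1}$.
\end{proof}

\begin{lemma}\label{lem:vertex}
The classes
$K_m=\frac1{m!}\pi_{m*}\bigl(\Psi_m\prod_{j>n}e^{k^2\psi_j/2}\bigr)$ on $\oM_{g,n}$
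satisfy
\[
\sum_{m\geq0}K_mq^m=e^{-k^2\kappa_1/2}\,y^\chi+O(y^{\chi+1}).
\]
\end{lemma}

\begin{proof}
Faber's push-forward formula~\cite[Section 1]{AC} states that, for $d_j\geq0$,
\[
\pi_{m*}\prod_{j=1}^m\psi_{n+j}^{d_j+1}
=\sum_{\sigma\in S_m}\ \prod_{\gamma\text{ cycle of }\sigma}
\kappa_{\sum_{j\in\gamma}d_j},
\qquad\text{where }\kappa_0=\chi .
\]
By the exponential formula for permutations,
\begin{equation}\label{eq:K}
\sum_{m\geq0}K_mq^m=\exp\Bigl(\,\sum_{d\geq0}\frac{(k^2/2)^d}{d!}\,\kappa_d
\sum_{\ell\geq1}\ell^{d-1}q^\ell\Bigr).
\end{equation}
The sum over $\ell$ is $\log y$ for $d=0$ and $y-1$ for $d=1$. For $d\geq2$ it is
$(q\partial_q)^{d-1}y=O(y)$. As $\kappa_d$ is nilpotent for $d>0$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:rec}]
We expand $\DR_g(a^{(m)},k,\ldots,k)$ by formula~\eqref{eq:pixton} with twist zero.
A genus $0$ vertex with $j$ auxiliary legs and at most two other half-edges has a
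moduli space of dimension less than $j$. Hence $\Psi_m$ vanishes on every stratum
with such a vertex. This has two consequences.

First, a graph contributes only if it remains stable when its auxiliary legs are
removed. We may thus sum over the stable graphs $\Gamma$ with $n$ legs, weighted by
$1/|\Aut\,\Gamma|$, and over all ways of attaching the auxiliary legs. There are
$m!/\prod_vm_v!$ ways in which each vertex $v$ receives $m_v$ of them.

Second, for each half-edge or leg $h$ of $\Gamma$ we may replace $\psi_h$ by its
pull-back from $\oM_\Gamma$, since the difference is a sum of strata with such a
vertex.

By the projection formula, the left-hand side of~\eqref{eq:rec} is therefore the
codimension $g$ part of
\begin{equation}\label{eq:graphsum}
\sum_\Gamma\frac1{|\Aut\,\Gamma|}\,\zeta_{\Gamma*}
\sum_{\mathbf m=(m_v)}f_\Gamma(\mathbf m)\prod_vK_{m_v}(v)\,q^{m_v},
\end{equation}
where $K_{m_v}(v)$ is the class of Lemma~\ref{lem:vertex} on $\oM_{g(v),n(v)}$ and,
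with $m=\sum_vm_v$,
\[
f_\Gamma(\mathbf m)=C_\Gamma\bigl(\delta(\mathbf m)\bigr)
\prod_{i=1}^ne^{(a^{(m)}_i)^2\psi_i/2},
\qquad
\delta(\mathbf m)_v=\sum_{i\text{ at }v}a_i^{(m)}+km_v .
\]
The function $f_\Gamma$ is a polynomial in $\mathbf m$. For each of its monomials we
apply Lemmas~\ref{lem:lead} and~\ref{lem:vertex} at every vertex. The inner sum
in~\eqref{eq:graphsum} becomes
\[
f_\Gamma\bigl((-\chi_v)_v\bigr)\prod_ve^{-k^2\kappa_1(v)/2}\cdot y^\chi
+O(y^{\chi+1}).
\]
For $m_v=-\chi_v$ we have $m=-\chi$ and $a^{(m)}=a$, and $\delta(\mathbf m)$ is the
vector $\delta$ of~\eqref{eq:pixton}. So the coefficient of $y^\chi$ is the term of
$\Gamma$ in Pixton's formula for $\DR_g(a)$.
\end{proof}

\begin{remark}
The proof also gives a finite formula, which is not used below. By
Lemma~\ref{lem:poly} and~\eqref{eq:K}, each unit of codimension
in~\eqref{eq:graphsum} raises the degree in $y$ by at most two.
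Hence~\eqref{eq:rec} has degree at most $\chi+2g$ in $y$. Multiplying it by
$(1-q)^{\chi+2g}$ and taking the coefficient of $q^{2g}$, we obtain
\[
\DR_g(a)=\sum_{m=0}^{2g}\frac{(-1)^m}{m!}\binom{\chi+2g}{\chi+m}\,
\pi_{m*}\bigl(\Psi_m\cdot\DR_g(a^{(m)},k,\ldots,k)\bigr).
\]
Thus the integral of any monomial in $\psi$-classes on $\DR_g(a)$ is a linear
combination of $2g+1$ of the untwisted integrals computed in~\cite[Theorem 2]{BSSZ}.
\end{remark}

\section{Identities satisfied by the untwisted integrals}\label{sec:identities}

In this section $k$ is a fixed positive integer. We call $b\in\ZZ^n$
\emph{admissible} if $b_2,\ldots,b_n>0$ and $|b|=-km$ for some $m\in\ZZ$. If
$m\geq0$, we put
\[
N_g(b)=\frac1{m!}\int_{\oM_{g,n+m}}\DR_g(b,k,\ldots,k)\;\psi_1^{2g-3+n}\,\Psi_m .
\]
If $m<0$ or $g<0$, we put $N_g(b)=0$.

\subsection{A recursion}
The following identity expresses $N_g(b)$ through integrals with fewer auxiliary
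markings. Here $e_i$ is the $i$-th basis vector, and $c,d$ run over positive
integers.

\begin{lemma}\label{lem:N}
If $b$ is admissible and $m\geq1$, then
\begin{equation}\label{eq:N}
\begin{split}
km\,N_g(b)=b_1N_g(b,k)&+\sum_{j\geq1}\sum_{i>1}(b_i+jk)\,N_g(b+jke_i)\\
&+\sum_{j\geq1}\sum_{c+d=jk}\frac{cd}2\,N_{g-1}(b,c,d).
\end{split}
\end{equation}
\end{lemma}

\begin{proof}
We apply~\eqref{eq:split} to $\DR_g(b,k,\ldots,k)$ with $s=n+1$, and integrate
against $\psi_1^{2g-3+n}\psi_{n+2}\cdots\psi_{n+m}/(m-1)!$. The left-hand side
gives $km\,N_g(b)-b_1N_g(b,k)$.

On the right-hand side, suppose that the component containing $s$ has genus $g_1$
and carries $j$ auxiliary markings and $\ell\geq1$ other special points. Its cycle
has dimension $2g_1-3+j+\ell$ and is paired with a product of $j-1$ distinct
$\psi$-classes. This forces $g_1=0$ and $\ell=2$, and the integral over this
component is then $(j-1)!$. Taking into account the choice of its auxiliary
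markings, we get the factor
\[
\binom{m-1}{j-1}\frac{(j-1)!}{(m-1)!}=\frac1{(m-j)!},
\]
which is the normalization of $N$ on the other component. The two special points
are either a marking $1<i\leq n$ and a node of weight $b_i+jk$, or two nodes with
weights $c+d=jk$. These cases give the two sums in~\eqref{eq:N}.
\end{proof}

\subsection{Solution of the recursion}
Let $w(x)$ be a smooth function with $w'>0$. We write $w_\pm=w(x\pm t/2)$ and define
\[
E_c=\int_{w_-}^{w_+}e^{cu}\,du,
\qquad
M=\frac1t\int_{x-t/2}^{x+t/2}w(u)\,du,
\qquad
\Lambda=\frac{\sqrt{w'_+w'_-}}{2\sinh\bigl((w_+-w_-)/2\bigr)},
\]
\[
F_b=\Lambda\,e^{b_1M}\prod_{i>1}E_{b_i}.
\]
We regard these as formal Laurent series in $t$, by Taylor's formula. The series
$F_b$ has order $n-2$. Give the derivative $w^{(j)}$ weight $j$. In each of
$e^{-cw}E_c$, $M-w$ and $t\Lambda$, the coefficient of $t^j$ is homogeneous of
weight $j$. Hence
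\begin{equation}\label{eq:H}
[t^{\chi}]\,F_b=e^{|b|w}\,H_g(b;w',w'',\ldots),
\end{equation}
where $H_g$ is a universal polynomial in $b,(w')^{\pm1},w'',\ldots$, homogeneous of
weight $\chi+1$.

For the rest of this subsection we take the function $w<0$ defined by
\begin{equation}\label{eq:w}
x=w-e^{kw}/k,
\end{equation}
and we set $q=e^{kw}$. Then $w'=y$ and $\partial_x=ky\,q\partial_q$, so that
$y'=ky^2(y-1)$. By induction, all derivatives of $w$ are polynomials in $y$, with
\begin{equation}\label{eq:jets}
w^{(j)}=(-k)^{j-1}(j-1)!\,y^j+O(y^{j+1}),
\qquad w^{(j)}\big|_{q=0}=0\ \text{ for }j\geq2 .
\end{equation}

\begin{proposition}\label{prop:N}
If $b$ is admissible and $|b|=-km$, then
\begin{equation}\label{eq:solution}
N_g(b)=[q^m]\ y^{-1}H_g(b;w',w'',\ldots).
\end{equation}
\end{proposition}

\begin{proof}
We argue by induction on $m$, for all $g$ and $n$ at once. For $m<0$ both sides
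vanish. For $m=0$ the right-hand side is $H_g(b;1,0,0,\ldots)$. It can be computed
from the function $w(x)=x$ at $x=0$, for which
$F_b=t^{n-2}\prod_{i>1}\cS(b_it)/\cS(t)$. So this case is~\eqref{eq:BSSZ}.

It remains to show that the right-hand side of~\eqref{eq:solution}, which equals
$[q^0t^\chi]\,y^{-1}F_b$, satisfies~\eqref{eq:N}. We claim that the derivatives in
$x$ of our three series are
\begin{equation}\label{eq:derivatives}
M'=1+\frac{E_k}t,\qquad
E_c'=\sum_{j\geq0}(c+jk)E_{c+jk},\qquad
\frac{\Lambda'}{\Lambda}=\sum_{j\geq1}\sum_{c+d=jk}\frac{cd}2E_cE_d .
\end{equation}
The sums converge $q$-adically in each coefficient of $t$. The first identity holds
because $M'=(w_+-w_-)/t$, while $t=w_+-w_--E_k$ by~\eqref{eq:w}. The second follows
from $w'=\sum_{j\geq0}e^{jkw}$. For the third, put $\alpha=e^{w_+}$ and
$\beta=e^{w_-}$. Using also $w''/w'=\sum_jjk\,e^{jkw}$, we find
\[
\frac{2\Lambda'}{\Lambda}=\sum_{\ell=k,2k,\ldots}
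\Bigl(\ell(\alpha^\ell+\beta^\ell)
-(\alpha+\beta)\frac{\alpha^\ell-\beta^\ell}{\alpha-\beta}\Bigr).
\]
The term of index $\ell$ equals
\[
(\ell-1)(\alpha^\ell+\beta^\ell)-2\sum_{c+d=\ell}\alpha^c\beta^d
=\sum_{c+d=\ell}(\alpha^c-\beta^c)(\alpha^d-\beta^d)
=\sum_{c+d=\ell}cd\,E_cE_d,
\]
which proves the claim. By~\eqref{eq:derivatives} and the Leibniz rule,
\[
F_b'=|b|\,F_b+\frac{b_1}t\,F_{(b,k)}
+\sum_{j\geq1}\sum_{i>1}(b_i+jk)\,F_{b+jke_i}
+\sum_{j\geq1}\sum_{c+d=jk}\frac{cd}2\,F_{(b,c,d)} .
\]
We multiply by $y^{-1}$ and take the coefficient of $q^0t^\chi$. The left-hand side
gives zero, since $y^{-1}F_b'=k\,q\partial_qF_b$. As $|b|=-km$, we
obtain~\eqref{eq:N}. For $g=0$ the last sum contributes nothing, as required,
because $F_{(b,c,d)}$ has order $n>\chi$ in $t$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:main}}
Both sides of~\eqref{eq:main} are polynomials in $a$, and $(k,a_2,\ldots,a_n)$ is a
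system of linear coordinates for $a$. We may therefore assume that
$k,a_2,\ldots,a_n$ are positive integers. The vectors $a^{(m)}$ are then admissible.
We integrate~\eqref{eq:rec} against $\psi_1^{\chi-1}$. Since
$\Psi_m\cdot\pi_m^*\psi_1=\Psi_m\cdot\psi_1$, as seen in Section~\ref{sec:rec}, this
gives
\[
\sum_{m\geq0}N_g(a^{(m)})\,q^m=\cA_g(a)\,y^\chi+O(y^{\chi+1}).
\]
On the other hand, $w'=y$, formula~\eqref{eq:jets} and the homogeneity of $H_g$ give
\[
y^{-1}H_g(b;w',w'',\ldots)=H_g(b;1,-k,2k^2,\ldots)\,y^\chi+O(y^{\chi+1}),
\]
as polynomials in $b$. We substitute $b=a^{(m)}$, expand in powers of $m$, and apply
Proposition~\ref{prop:N} and Lemma~\ref{lem:lead}. As $a^{(-\chi)}=a$, comparing the
coefficients of $y^\chi$ yields
\[
\cA_g(a)=H_g(a;1,-k,2k^2,\ldots).
\]
The numbers $(-k)^{j-1}(j-1)!$ are the derivatives of $\frac1k\log(1+kx)$ at $0$.
By~\eqref{eq:H} we conclude that
\begin{equation}\label{eq:residue}
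\cA_g(a)=\Res_{t=0}\,F_a\,\frac{dt}{t^{\chi+1}},
\qquad\text{now with } w(x)=\frac1k\log(1+kx)\text{ and }x=0 .
\end{equation}

Finally, we compute this residue in the variable $z=w_+-w_-$. Put $C=\cosh(kz/2)$.
From $e^{kw_\pm}=1/w'_\pm=1\pm kt/2$ we get
\[
t=\frac2k\tanh\frac{kz}2=\frac{z\,\cS(kz)}C,\qquad
dt=\frac{dz}{C^2},\qquad
w_\pm=\pm\frac z2-\frac{\log C}k .
\]
It follows that $\Lambda=C/(z\cS(z))$ and $E_c=C^{-c/k}z\,\cS(cz)$. Since
$(1+kx)w/k-x$ is a primitive of $w$, we also have
\[
M=\frac{w_++w_-}2+\frac z{kt}-\frac1k
=-\frac{\log C}k+\frac{z\,\cS'(kz)}{\cS(kz)} .
\]
The total exponent of $C$ in~\eqref{eq:residue} is $1-|a|/k-2+(\chi+1)=0$, and the
total exponent of $z$ is $(n-2)-(\chi+1)=-2g-1$. Hence
\[
\cA_g(a)=\Res_{z=0}\ \exp\left(\frac{a_1z\,\cS'(kz)}{\cS(kz)}\right)
\frac{\prod_{i>1}\cS(a_iz)}{\cS(z)\,\cS(kz)^{\chi+1}}\,\frac{dz}{z^{2g+1}},
\]
which is~\eqref{eq:main}.\qed

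\appendix
\section{Polynomiality of sums over weightings}\label{app}

Lemma~\ref{lem:poly} is due to Pixton, with ideas of Zagier~\cite{Pix}, and
Spelier gave a second proof of the polynomiality~\cite[Theorem 4.1]{Spe}. The
argument below uses Spelier's idea of shifting the weight of one edge.

\begin{proof}[Proof of Lemma~\ref{lem:poly}]
We argue by induction on $\deg Q$, for all graphs at once, starting from $Q=0$. Let
$e$ be an edge joining distinct vertices $v$ and $v'$, with $h_e$ at $v$. Let
$\delta'$ be obtained from $\delta$ by subtracting $1$ at $v$ and adding $1$ at $v'$.
Write $Q=\sum_ju_e^j\,Q_j$ with $Q_j$ independent of $u_e$, and put
$Q^+=\sum_j(u_e+1)^jQ_j$.

Adding $1$ to $u_e$ modulo $r$ is a bijection $W_r(G,\delta)\to W_r(G,\delta')$. It
agrees with ordinary addition except when $u_e=r-1$. Therefore
\[
\sum_{u\in W_r(G,\delta)}Q^+(u)=\sum_{u\in W_r(G,\delta')}Q(u)
+\sum_{j\geq1}r^j\sum_{\substack{u\in W_r(G,\delta')\\u_e=0}}Q_j(u).
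\]
We divide by $r^{h^1(G)}$ and take constant terms. If $e$ is non-separating, the
last sum runs over $W_r(G-e,\delta')$, and $h^1(G-e)=h^1(G)-1$. We obtain
\[
\langle Q\rangle_{G,\delta'}-\langle Q\rangle_{G,\delta}
=\langle Q^+-Q\rangle_{G,\delta}-\langle Q_1\rangle_{G-e,\delta'} .
\]
If $e$ is separating, then $u_e$ is congruent to an integer determined by $\delta'$.
For large $r$ the last sum is then empty or runs over all of $W_r(G,\delta')$, so the
same formula holds without its last term.

By induction, the right-hand side is a polynomial in $\delta$ of degree less than
$\deg Q$. As $e$ runs over a spanning tree, the vectors $\delta'-\delta$ form a basis
of the lattice of vectors with sum zero. A function whose first differences along a
basis are polynomials of degree less than $\deg Q$ is a polynomial of degree at most
$\deg Q$.
\end{proof}

\begin{thebibliography}{BHPSS23}

\bibitem[AC96]{AC}
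E.~Arbarello and M.~Cornalba,
\emph{Combinatorial and algebro-geometric cohomology classes on the moduli spaces of
curves}, J. Algebraic Geom. \textbf{5} (1996), 705--749.

\bibitem[BHPSS23]{BHPSS}
Y.~Bae, D.~Holmes, R.~Pandharipande, J.~Schmitt and R.~Schwarz,
\emph{Pixton's formula and Abel--Jacobi theory on the Picard stack},
Acta Math. \textbf{230} (2023), 205--319.

\bibitem[BMP25]{BMP}
Y.~Bae, S.~Molcho and A.~Pixton,
\emph{Fourier transforms and Abel--Jacobi theory}, arXiv:2506.06116.

\bibitem[BR24]{BR}
X.~Blot and P.~Rossi,
\emph{Meromorphic differentials, twisted DR cycles and quantum integrable
hierarchies}, arXiv:2408.13806.

\bibitem[BRS25]{BRS}
X.~Blot, P.~Rossi and A.~Sauvaget,
\emph{Meromorphic differentials and twisted DR hierarchies for the Hodge CohFT},
arXiv:2508.09899.

\bibitem[BSSZ15]{BSSZ}
A.~Buryak, S.~Shadrin, L.~Spitz and D.~Zvonkine,
\emph{Integrals of $\psi$-classes over double ramification cycles},
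Amer. J. Math. \textbf{137} (2015), 699--737. Numbering as in arXiv:1211.5273.

\bibitem[CMS24]{CMS}
R.~Cavalieri, H.~Markwig and J.~Schmitt,
\emph{$k$-leaky double Hurwitz descendants}, arXiv:2404.10168.

\bibitem[CSS21]{CSS}
M.~Costantini, A.~Sauvaget and J.~Schmitt,
\emph{Integrals of $\psi$-classes on twisted double ramification cycles and spaces of
differentials}, arXiv:2112.04238.

\bibitem[HS21]{HS}
D.~Holmes and J.~Schmitt,
\emph{Infinitesimal structure of the pluricanonical double ramification locus},
Compos. Math. \textbf{157} (2021), 2280--2337.

\bibitem[JPPZ17]{JPPZ}
F.~Janda, R.~Pandharipande, A.~Pixton and D.~Zvonkine,
\emph{Double ramification cycles on the moduli spaces of curves},
Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{125} (2017), 221--266.

\bibitem[KMZ96]{KMZ}
R.~Kaufmann, Yu.~Manin and D.~Zagier,
\emph{Higher Weil--Petersson volumes of moduli spaces of stable $n$-pointed curves},
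Comm. Math. Phys. \textbf{181} (1996), 763--787.

\bibitem[PPZ15]{PPZ}
R.~Pandharipande, A.~Pixton and D.~Zvonkine,
\emph{Relations on $\oM_{g,n}$ via $3$-spin structures},
J. Amer. Math. Soc. \textbf{28} (2015), 279--309.

\bibitem[Pix23]{Pix}
A.~Pixton, \emph{DR cycle polynomiality and related results}, notes, 2023,
\url{https://public.websites.umich.edu/~pixton/papers/DRpoly.pdf}.

\bibitem[Spe24]{Spe}
P.~Spelier, \emph{Polynomiality of the double ramification cycle}, arXiv:2401.17421.

\end{thebibliography}

\end{document}
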